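\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Q{{\mathbb{Q}}}
\def\K{{\mathbb{K}}}
\def\R{{\mathbb{R}}}
\def\PP{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\CC{{\mathcal{C}}}
\def\EE{{\mathcal{E}}}
\def\II{{\mathcal{I}}}
\def\KK{{\mathcal{K}}}
\def\OO{{\mathcal{O}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Chambers, Ziegler restrictions and freeness without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

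\begin{document}
\maketitle

\begin{abstract}
Let $b_i$ and $\sigma_i$ be the coefficients of the reduced characteristic polynomial of an arrangement and of the characteristic polynomial of its Ziegler restriction. Abe proved $b_i\ge\sigma_i\ge0$, and a freeness criterion in terms of chambers, when both are tame, and he asked whether tameness is needed. We show that $b_i\ge \sigma_i$ for every arrangement whose Ziegler restriction is free, and that equality for a single $i\ge2$ forces freeness. So the chamber criterion holds for all arrangements. We also sharpen the inequalities in the tame case. In general both inequalities are false: $b_3<\sigma_3$ for a real arrangement of nine hyperplanes, and there is a real multiarrangement with a negative coefficient $\sigma_i$.
\end{abstract}

\section{Introduction}

Let $\A$ be an essential central arrangement in $V=\K^\ell$, where $\K$ is any field and $\ell\ge3$. Put $r=\ell-1$. Choose $H_0\in\A$, and write $(\A'',m)$ for the Ziegler restriction onto $H_0$ and $d\A$ for the deconing. Definitions are recalled in section two. We study the coefficients of
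$$
\chi_0(\A,t)=\chi(d\A,t)=\sum_{i=0}^{r}(-1)^ib_it^{r-i},\qquad
\chi(\A'',m,t)=\sum_{i=0}^{r}(-1)^i\sigma_it^{r-i}.
$$
We write $c_i$ for the absolute value of the coefficient of $t^{r-i}$ in the characteristic polynomial of the simple arrangement $\A''$.

One always has $b_0=\sigma_0$ and $b_1=\sigma_1$. For $\ell=3$, Yoshinaga \cite{Y2} proved that $b_2\ge\sigma_2$, with equality exactly when $\A$ is free. Following work of Schulze \cite{Sc}, Abe and Yoshinaga \cite{AY} proved $b_2\ge\sigma_2$ in all dimensions, and showed that $\A$ is free if and only if $(\A'',m)$ is free and $b_2=\sigma_2$. For the higher coefficients, Abe \cite[Theorem 1.1]{A1} proved
\begin{equation}\label{abe}
b_i\ge\sigma_i\ge0\qquad(0\le i\le r)
\end{equation}
when $\A$ and $(\A'',m)$ are both tame. Under the same hypothesis he deduced that $\A$ is free if and only if $(\A'',m)$ is free and $\chi_0(\A,-1)=\chi(\A'',m,-1)$ \cite[Corollary 1.2]{A1}. Later he showed that the tameness of $(\A'',m)$ is automatic if $\A$ is tame and locally free along $H_0$ \cite{A2}.

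Problem 4.6 of \cite{A1} asks whether (\ref{abe}) and this criterion hold without tameness. The question whether $\sigma_i\ge0$ for all multiarrangements is also recorded as open in \cite{AY} and \cite[Section 4]{A2}. We answer these questions. Our first result is the following.

\begin{theorem}\label{main}
Assume one of the following conditions:
\begin{itemize}
\item[\rm(F)] $(\A'',m)$ is free;
\item[\rm(T)] $\A$ and $(\A'',m)$ are tame.
\end{itemize}
Then
\begin{equation}\label{bounded}
(-1)^r\chi_0(\A,1)\ge(-1)^r\chi(\A'',m,1)\ge0,
\end{equation}
and for $2\le i\le r$,
\begin{equation}\label{coeff}
b_i-\sigma_i\ge\binom{r-2}{i-2}(b_2-\sigma_2)\ge0,\qquad \sigma_i\ge c_i>0.
\end{equation}
For a given $i$, the inequalities {\rm(\ref{coeff})} hold as soon as each localization $\A_X$, with $X\in L(\A'')$ and $\codim_{H_0}X\le i$, satisfies {\rm(F)} or {\rm(T)}.
\end{theorem}

Condition (F) asks nothing more of $\A$. It holds in rank two, so the last assertion contains the inequality $b_2\ge\sigma_2$ of \cite{AY}. Under (T) the theorem strengthens both inequalities in (\ref{abe}). The binomial coefficient is optimal, as the product of a non-free $3$-arrangement with a Boolean arrangement shows.

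\begin{cor}\label{criterion}
Assume that $(\A'',m)$ is free with exponents $(d_1,\ldots,d_r)$. Then
$$
|\chi_0(\A,1)|\ge\prod_{j}(d_j-1),\quad |\chi_0(\A,0)|\ge\prod_jd_j,\quad |\chi_0(\A,-1)|\ge\prod_j(d_j+1),
$$
and the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\A$ is free;
\item[\rm(b)] $b_i=\sigma_i$ for some $i$ with $2\le i\le r$;
\item[\rm(c)] $\chi_0(\A,-1)=\chi(\A'',m,-1)$.
\end{itemize}
\end{cor}

Thus Abe's criterion needs no tameness. Over $\R$, if an arrangement is free, then it has the fewest chambers among all arrangements with the same Ziegler restriction, and every other arrangement attaining this minimum is free. The case $i=r$ of (b) extends Yoshinaga's criterion $|\chi_0(\A,0)|=d_1d_2$ to all dimensions.

On the other hand, neither inequality in (\ref{abe}) holds in general.

\begin{theorem}\label{counter}
{\rm(1)} If $\operatorname{char}\K\ne2$, there is an arrangement $\A$ of nine hyperplanes in $\K^4$ such that, for every $H_0\in\A$,
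$$
(b_1,b_2,b_3)=(8,22,20),\qquad(\sigma_1,\sigma_2,\sigma_3)=(8,22,21).
$$
Moreover $(\A'',m)$ is tame and $\pd D(\A'',m)=1$.

{\rm(2)} Let $\operatorname{char}\K\ne2,3$ and put $\psi=(t+3)(t^2+6t+10)^2$. For each $n\ge1$ there is a Ziegler restriction $(\B_n,m_n)$ in $\K^{5n+1}$, with multiplicities at most two, such that
$$
(-1)^{5n+1}\chi(\B_n,m_n,-t)=(t+4)\psi^n-(\psi+1)^n-(\psi-1)^n.
$$
In particular $\sigma_{5n+1}=4\cdot300^n-301^n-299^n<0$ for $n\ge400$, and $(-1)^{5n+1}\chi(\B_n,m_n,-1)<0$ for large $n$.
\end{theorem}

By (1), condition (F) cannot be relaxed to projective dimension one, and the tameness of $\A$ cannot be omitted from (T). Over $\R$ the deconing in (1) has $51$ chambers, while $|\chi(\A'',m,-1)|=52$. So both chamber inequalities of \cite[Corollary 1.2]{A1} also fail in general.

As in \cite{A1}, the proofs compare a complex attached to $\A$ with one attached to $(\A'',m)$. We use a logarithmic form in place of a regular one, so that the first complex resolves the critical scheme of a master function. That this scheme has length $|\chi_0(\A,1)|$ goes back to Varchenko \cite{V} and Orlik and Terao \cite{OT2}; see also \cite{CDFV,DS}. Cai, Chen, Zeng and Zhang \cite{CCZZ} recently used critical points and leading forms to bound Solomon--Terao algebras of simple arrangements from below. We need a bound in the opposite direction. It comes from the vanishing of the intermediate cohomology of line bundles, which also underlies Yoshinaga's criterion in \cite{Y1}. The arrangement in Theorem \ref{counter}~(1) is the well-known non-tame ``bracelet'' of \cite[Example 5.3]{CDFV} and \cite[Example 5.7]{W}. For (2) we glue two bracelets and then take repeated parallel connections, a device familiar from the study of chromatic roots \cite{So}.

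Section two collects definitions and known results. Section three treats the complexes. Theorem \ref{main} and Corollary \ref{criterion} are proved in section four, with an application to deformations of Coxeter arrangements. Theorem \ref{counter} is proved in section five.

\section{Preliminaries}

Our general reference is \cite{OT}. For an arrangement $\A$ we write $L(\A)$ for its poset of flats, $\mu$ for the M\"obius function, and $\chi(\A,t)=\sum_X\mu(X)t^{\dim X}$. The localization and the restriction at a flat $X$ are $\A_X$ and $\A^X$. If $\A$ is central and nonempty, then $\chi_0(\A,t)=\chi(\A,t)/(t-1)$. By Zaslavsky's theorem, an essential real affine arrangement has $|\chi(\A,-1)|$ chambers, of which $|\chi(\A,1)|$ are bounded.

Let $S$ be the coordinate ring of $V=\K^\ell$, and let $\alpha_H$ define $H$. We write $\iota_\eta$ for contraction with $\eta$. For a central multiarrangement $(\A,m)$ put
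$$
D^p(\A,m)=\{\theta\in\textstyle\bigwedge^p\Der S\mid \iota_{d\alpha_H}\theta\in\alpha_H^{m(H)}\bigwedge^{p-1}\Der S\ \ (H\in\A)\}.
$$
These are reflexive modules, graded by the degree of the coefficients. We abbreviate $D^1$ to $D$, and omit $m$ when $m\equiv1$. The multiarrangement is \textbf{free} if $D(\A,m)$ is free, and its \textbf{exponents} are then the degrees of a homogeneous basis. It is \textbf{tame} if $\pd\Omega^p(\A,m)\le p$ for all $p$. Since $D^p(\A,m)\simeq\Omega^{\ell-p}(\A,m)$ up to a shift, tameness means that
$$
\depth D^p(\A,m)\ge p\qquad(0\le p\le\ell).
$$
Free multiarrangements are tame. Multiarrangements of rank at most two are free, and those of rank three are tame. Freeness and tameness pass to localizations and to essentializations (see \cite[Section 4]{A1}). Essentialization changes characteristic polynomials only by a power of $t$.

Let $M=\bigoplus_pM^p$ be a finite direct sum of graded vector spaces, each bounded below and finite dimensional in every degree. With $\Poin$ denoting the Hilbert series, put
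$$
\Psi(M)=\sum_p\Poin(M^p,x)\,s^p,\qquad s=t(1-x)-1.
$$
This is additive on direct sums and multiplicative on tensor products over $\K$. We shall often use
\begin{equation}\label{factor}
\frac{1+sx^d}{1-x}\Big|_{x=1}=t+d.
\end{equation}

\begin{theorem}[\cite{ST}, \cite{ATW}]\label{STthm}
$\Psi(D^*(\A,m))$ is a polynomial in $x$ and $t$. Define $\chi(\A,m,t)$ by
$$
\Psi(D^*(\A,m))|_{x=1}=(-1)^\ell\chi(\A,m,-t).
$$
Then the following hold.
\begin{itemize}
\item[\rm(1)] If $m\equiv1$, then $\chi(\A,m,t)=\chi(\A,t)$.
\item[\rm(2)] If $(\A,m)$ is free with exponents $(d_j)$, then $\chi(\A,m,t)=\prod_j(t-d_j)$.
\item[\rm(3)] Let $\sigma^X$ be the coefficient of $t^{\dim X}$ in $(-1)^{\codim X}\chi(\A_X,m_X,t)$, where $m_X=m|_{\A_X}$. Then $\chi(\A,m,t)=\sum_{X\in L(\A)}(-1)^{\codim X}\sigma^Xt^{\dim X}$.
\end{itemize}
\end{theorem}

This definition agrees with the one by differential forms used in \cite{A1}; see \cite[Section 2]{AY}.

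Now let $\A$ be simple and $H_0=\{z=0\}\in\A$, and put $S'=S/zS$. The \textbf{deconing} $d\A$ is the arrangement induced on $\{z=1\}$. The \textbf{Ziegler restriction} is $\A''=\A^{H_0}$, where $m(X)$ is the number of $H\ne H_0$ in $\A$ with $H\cap H_0=X$. Put $D_0=\{\theta\in D(\A)\mid\theta(z)=0\}$. Then $D(\A)=S\theta_E\oplus D_0$, where $\theta_E$ is the Euler derivation. Reduction modulo $z$ gives an injection $D_0/zD_0\to D(\A'',m)$.

\begin{theorem}[\cite{Z}, {\cite[Theorem 5.1]{AY}}]\label{AYthm}
If $\A$ is free, then $(\A'',m)$ is free and $\chi_0(\A,t)=\chi(\A'',m,t)$. Conversely, if $(\A'',m)$ is free and $b_2=\sigma_2$, then $\A$ is free.
\end{theorem}

Finally we recall the \textbf{acyclicity lemma} \cite[Lemme 1.8]{PS}. Let $0\to M_k\to\cdots\to M_0$ be a complex of finitely generated graded $S$-modules with $\depth M_p\ge p$ for all $p$. If its homology in positive degrees has finite length, then that homology is zero.

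\section{Contraction complexes and their properties}

Let $E$ be a finitely generated graded reflexive $S$-module, and put $\Lambda^pE=(\bigwedge^pE)^{**}$. A homogeneous map $\eta:E\to S$ defines a complex
$$
\KK(E,\eta)=(\Lambda^*E,\iota_\eta).
$$
Its homology is killed by the ideal $\eta(E)$, because $\iota_\eta(e\wedge\xi)+e\wedge\iota_\eta\xi=\eta(e)\xi$.

A map of reflexive modules is bijective if it is so at all primes of height at most one. At such a prime $E$ is free, and $\eta$ is a multiple of a coordinate function. This gives
\begin{equation}\label{wedge}
D^p(\A,m)=\Lambda^pD(\A,m),\qquad \Lambda^*(\ker\eta)=\ker(\iota_\eta:\Lambda^*E\to\Lambda^*E).
\end{equation}

We first prove a gluing lemma for use in section five. Given complexes $M,N$ of modules over a ring $R$, put
$$
M\,\square\,N=\ker(\partial_M\otimes1-1\otimes\partial_N)\subset M\otimes_RN,
$$
with the usual sign rule. This is a complex with differential $\partial_M\otimes1$. The operation is additive in $M$ and in $N$.

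\begin{lemma}\label{glue}
Let $R$ be a polynomial ring over $\K$ in one or two variables, let $S_1,S_2$ be polynomial rings over $R$, and let $S=S_1\otimes_RS_2$. For $i=1,2$, let $E_i$ be a finitely generated graded reflexive $S_i$-module, and let $\eta_i:E_i\to S_i$ be homogeneous maps of the same degree. Define the fibre product
$$
E=\{(e_1,e_2)\in(S\otimes_{S_1}E_1)\oplus(S\otimes_{S_2}E_2)\mid\eta_1(e_1)=\eta_2(e_2)\}.
$$
Then each $\Lambda^pE_i$ is free over $R$, and
$$
\Lambda^*E\simeq\KK(E_1,\eta_1)\,\square\,\KK(E_2,\eta_2).
$$
For any $\eta:E_1\to S_1$, contraction with $(e_1,e_2)\mapsto\eta(e_1)$ corresponds to $\iota_\eta\otimes1$.
\end{lemma}

\begin{proof}
Let $M_i$ be a nonzero graded reflexive $S_i$-module. The variables of $R$ form an $M_i$-regular sequence, so $M_i$ is $R$-free. Write $M_1$ as the kernel of a map of free $S_1$-modules and apply $\otimes_RM_2$. This presents $M_1\otimes_RM_2$ as the kernel of a map between sums of copies of the reflexive module $S\otimes_{S_2}M_2$. Hence $M_1\otimes_RM_2$ is reflexive over $S$.

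A prime of $S$ of height at most one contracts to such a prime of $S_i$. Checking at these primes gives
$$
\Lambda^*\big((S\otimes E_1)\oplus(S\otimes E_2)\big)\simeq\Lambda^*E_1\otimes_R\Lambda^*E_2.
$$
Now apply (\ref{wedge}) to $\eta_1-\eta_2$.
\end{proof}

For the rest of this section $\A$ is as in the introduction. Extending scalars changes none of the invariants, so we take $\K$ algebraically closed. Choose $\lambda_H\in\K$ for $H\in\A$ with
$$
\sum_{H\in\A}\lambda_H=0,\qquad\sum_{H\in\A_X}\lambda_H\ne0\quad(X\in L(\A),\ X\ne V,\ X\neq\{0\}).
$$
This is possible because these $\A_X$ are nonempty proper subsets of $\A$. With a bar denoting reduction modulo $z$, put
$$
\omega=\sum_{H\in\A}\lambda_H\frac{d\alpha_H}{\alpha_H},\qquad
\overline\omega=\sum_{H\ne H_0}\lambda_H\frac{d\overline\alpha_H}{\overline\alpha_H}.
$$
These forms give maps $D(\A)\to S$ and $D(\A'',m)\to S'$ of degree $-1$. Define
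\begin{gather*}
F_\bullet=\KK(D_0,\omega),\qquad G_\bullet=\KK(D(\A'',m),\overline\omega),\\
I=\omega(D_0)\subset S,\qquad J=\overline\omega(D(\A'',m))\subset S'.
\end{gather*}
We have $D^p(\A)=F_p\oplus(\theta_E\wedge F_{p-1})$, and $F_r$ is free of rank one.

By (\ref{wedge}), $F_p$ consists of the $\theta\in D^p(\A)$ with $\iota_{dz}\theta=0$. Suppose that $\alpha-\kappa_1z,\ldots,\alpha-\kappa_kz$ define the hyperplanes of $\A$ that restrict to a given hyperplane of $\A''$. For $\theta\in F_p$, each of these forms divides $\iota_{d\alpha}\theta$, and hence so does their product. Therefore reduction modulo $z$ is a chain map $F_\bullet\to G_\bullet$. In particular $\overline I\subset J$.

\begin{prop}\label{length}
{\rm(1)} The subscheme $\Sigma\subset\PP^r=\PP(V)$ defined by $I$ is finite and meets no hyperplane of $\A$. The sheaves $\widetilde{F_p}(p)$ form a resolution of $\OO_\Sigma$, and $\Sigma$ has length $(-1)^r\chi_0(\A,1)$.

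{\rm(2)} The homology of $G_\bullet$ is finite dimensional, with Euler characteristic $(-1)^r\chi(\A'',m,1)$.
\end{prop}

\begin{proof}
(1) Since $\omega(\theta_E)=0$, we have $I=\omega(D(\A))$. Let $v\ne0$ lie on some hyperplane of $\A$, and let $X$ be the smallest flat containing $v$. Let $\theta_X$ be a linear vector field that vanishes on $X$ and satisfies $\theta_X(\alpha_H)=\alpha_H$ for $H\in\A_X$. Put $Q_X=\prod_{H\notin\A_X}\alpha_H$. Then $Q_X\theta_X\in D(\A)$, and
$$
\omega(Q_X\theta_X)(v)=Q_X(v)\sum_{H\in\A_X}\lambda_H\ne0.
$$
So $\Sigma$ meets no hyperplane of $\A$. Being both projective and affine, it is finite.

The sheafified complex is exact away from $\Sigma$. Near $\Sigma$ it is the Koszul complex of $r$ functions that cut out a finite subscheme of a smooth $r$-fold. Hence it resolves $\OO_\Sigma$.

Next, $\Psi(D^*(\A))=(1+sx)\Psi(F_\bullet)=(1+tx)(1-x)\Psi(F_\bullet)$. Comparing the coefficients of $t^0,t^1,\ldots$ in turn, Theorem \ref{STthm} shows that $(1-x)\Psi(F_\bullet)$ is a polynomial in $x$ and $t$, and that
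\begin{equation}\label{reduced}
(1-x)\Psi(F_\bullet)|_{x=1}=(-1)^r\chi_0(\A,-t).
\end{equation}
The substitution $t=-1/x$ gives $s=-1/x$. It turns $(1-x)\Psi(F_\bullet)$ into $(1-x)\sum_p(-1)^p\Poin(F_p(p),x)$, whose value at $x=1$ is the length of $\Sigma$.

(2) The homology is killed by $J\supset\overline I$. By (1), $\overline I$ has no zero in $\PP(H_0)$, so the homology is finite dimensional. Now substitute $t=-1/x$ in $\Psi(G_\bullet)$ and put $x=1$.
\end{proof}

Write $H^q_*(\EE)=\bigoplus_kH^q(\EE(k))$. An exact sequence
$$
0\to\EE_r\to\cdots\to\EE_1\to\II\to0
$$
of sheaves on a projective space has an iterated connecting map
$$
\delta:H^0_*(\II)\to H^{r-1}_*(\EE_r),
$$
which is natural for morphisms of such sequences.

\begin{lemma}\label{delta}
If $H^{p-1}_*(\EE_p)=0$ for $2\le p\le r-1$, then $\ker\delta$ is the image of $H^0_*(\EE_1)$.
\end{lemma}

\begin{proof}
Split the sequence into $0\to\mathcal Z_p\to\EE_p\to\mathcal Z_{p-1}\to0$, with $\mathcal Z_0=\II$ and $\mathcal Z_{r-1}=\EE_r$. The kernel of $H^0_*(\mathcal Z_0)\to H^1_*(\mathcal Z_1)$ is the image of $H^0_*(\EE_1)$. By assumption the remaining maps $H^{p-1}_*(\mathcal Z_{p-1})\to H^p_*(\mathcal Z_p)$ are injective.
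\end{proof}

The next proposition is the key step. Let $I_\Sigma$ be the saturation of $I$.

\begin{prop}\label{key}
If {\rm(F)} or {\rm(T)} holds, then $\overline{I_\Sigma}\subset J$.
\end{prop}

\begin{proof}
By Proposition \ref{length}, reduction modulo $z$ is a morphism between exact sequences of sheaves
$$
\begin{array}{ccccccccccc}
0&\to&\widetilde{F_r}(r)&\to&\cdots&\to&\widetilde{F_1}(1)&\to&\II_\Sigma&\to&0\\
&&\downarrow&&&&\downarrow&&\downarrow\\
0&\to&\widetilde{G_r}(r)&\to&\cdots&\to&\widetilde{G_1}(1)&\to&\OO_{\PP(H_0)}&\to&0.
\end{array}
$$
Let $\delta$ and $\overline\delta$ be the connecting maps of the two rows. The sheaf $\widetilde{F_r}$ is a line bundle on $\PP^r$, and $0<r-1<r$. Hence $H^{r-1}_*(\widetilde{F_r})=0$, so $\delta=0$. By naturality,
$$
\overline\delta(\overline f)=0\qquad\text{for all }f\in I_\Sigma.
$$

Assume (F). Then each $\widetilde{G_p}$ is a sum of line bundles on $\PP(H_0)=\PP^{r-1}$, so Lemma \ref{delta} applies to the lower row. It gives $\ker\overline\delta=J$, and the claim follows.

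Assume (T). Since $F_p$ is a summand of $D^{p+1}(\A)$, it has depth at least $p+1$. Thus $H^{p-1}_*(\widetilde{F_p})=0$ for $p\ge2$, and Lemma \ref{delta} applies to the upper row. As $H^0_*(\widetilde{F_1})=F_1$, it gives $I_\Sigma=\ker\delta=I$. Finally $\overline I\subset J$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{criterion}}

For $X\in L(\A'')$ put $k(X)=\codim_{H_0}X$. The localization $\A_X$ contains $H_0$, and its Ziegler restriction is $(\A''_X,m_X)$. Put
$$
\beta_X=(-1)^{k(X)}\chi_0(\A_X,1),\qquad\gamma_X=(-1)^{k(X)}\chi(\A''_X,m_X,1).
$$
Let $c_j(X)$ be the absolute value of the coefficient of $t^{\dim X-j}$ in $\chi((\A'')^X,t)$. The following lemma is a variant of Kung's convolution identity \cite{K}. It needs no hypothesis on $\A$.

\begin{lemma}\label{conv}
With the sums taken over the $X\in L(\A'')$ such that $k(X)\le i$,
$$
b_i=\sum_X\beta_X\,c_{i-k(X)}(X),\qquad\sigma_i=\sum_X\gamma_X\,c_{i-k(X)}(X).
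$$
\end{lemma}

\begin{proof}
Every flat of $d\A$ is a translate of a flat of $\A''$. Let $b^Y$ be the sum of $|\mu|$ over the flats of $d\A$ that are translates of $Y\in L(\A'')$. The flats of $d(\A_X)$ are those flats of $d\A$ whose direction contains $X$, and they have the same M\"obius values. Hence
$$
\chi_0(\A,t)=\sum_Y(-1)^{k(Y)}b^Yt^{\dim Y},\qquad(-1)^{k(X)}\beta_X=\sum_{Y\supset X}(-1)^{k(Y)}b^Y.
$$
M\"obius inversion gives $\sum_{X\subset Y}\chi((\A'')^X,t)=t^{\dim Y}$. Therefore
$$
\sum_X(-1)^{k(X)}\beta_X\,\chi((\A'')^X,t)=\chi_0(\A,t),
$$
which is the first formula. The second follows in the same way from Theorem \ref{STthm}~(3), with $\sigma^Y$ in place of $b^Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under either hypothesis $(\A'',m)$ is tame. By Proposition \ref{length}~(2) and the acyclicity lemma, $G_\bullet$ resolves $S'/J$, and
$$
\dim_\K S'/J=(-1)^r\chi(\A'',m,1).
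$$
Since $\Sigma$ does not meet $\PP(H_0)$, the form $z$ is a nonzerodivisor on $S/I_\Sigma$. So the length of $\Sigma$ is $\dim_\K S'/\overline{I_\Sigma}$. Propositions \ref{length}~(1) and \ref{key} now give
$$
(-1)^r\chi_0(\A,1)=\dim_\K S'/\overline{I_\Sigma}\ge\dim_\K S'/J\ge0.
$$
This proves (\ref{bounded}).

Conditions (F) and (T) pass to localizations, so it remains to prove (\ref{coeff}) under the local hypothesis. For $k(X)=0$ we have $\beta_X=\gamma_X=1$, and for $k(X)=1$ we have $\beta_X=\gamma_X=m(X)-1$. For $2\le k(X)\le i$, apply (\ref{bounded}) to the essentialization of $\A_X$ to get $\beta_X\ge\gamma_X\ge0$.

The arrangement $(\A'')^X$ is essential in $X$, so it contains a Boolean arrangement of rank $\dim X$. Hence $c_j(X)\ge\binom{\dim X}{j}$. Lemma \ref{conv} now gives
$$
b_i-\sigma_i\ge\binom{r-2}{i-2}\sum_{k(X)=2}(\beta_X-\gamma_X)=\binom{r-2}{i-2}(b_2-\sigma_2)\ge0.
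$$
Keeping only the term $X=H_0$ in the formula for $\sigma_i$ gives $\sigma_i\ge c_i>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
The inequalities follow from Theorem \ref{main} and Theorem \ref{STthm}~(2). By Theorem \ref{AYthm}, (a) implies (c). Condition (c) says that $\sum_i(b_i-\sigma_i)=0$. All terms are nonnegative, so (c) implies (b). If (b) holds, then $b_2=\sigma_2$ by (\ref{coeff}), and $\A$ is free by Theorem \ref{AYthm}.
\end{proof}

Here is an application in which tameness would be hard to check.

\begin{cor}
Consider an irreducible Coxeter arrangement in $\R^r$, $r\ge2$, with exponents $e_1,\ldots,e_r$ and Coxeter number $h$. Let $\mathcal D$ consist of exactly $q\ge1$ arbitrary distinct translates of each reflecting hyperplane. Put $d_j=kh$ if $q=2k$, and $d_j=kh+e_j$ if $q=2k+1$. Then $\mathcal D$ has at least $\prod_j(d_j+1)$ chambers and at least $\prod_j(d_j-1)$ bounded chambers. The first bound is attained if and only if the cone of $\mathcal D$ is free.
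\end{cor}

\begin{proof}
The Ziegler restriction of the cone onto the hyperplane at infinity is the Coxeter arrangement with constant multiplicity $q$. By Terao \cite{T}, it is free with exponents $(d_j)$. Apply Corollary \ref{criterion}.
\end{proof}

For Weyl groups, the extended Shi and Catalan arrangements have free cones \cite{Y1}, so they attain both minima. In type $A$ with $q=2$, the bound on chambers follows from work of Hopkins and Perkinson \cite{HP} when some point lies between all the pairs of parallel hyperplanes.

\section{Proof of Theorem \ref{counter}}

In this section $\operatorname{char}\K\ne2$. Let $U\subset\K^3$ be the plane of triples with sum zero, and put $[p,q]=p_1q_2-p_2q_1$ for $p,q\in U$. This form is invariant under cyclic permutation of the coordinates.

Let $V$ be the four-dimensional space of $3\times3$ matrices whose rows and columns sum to zero. The \textbf{bracelet} $\A$ consists of the nine hyperplanes $a_{ij}=0$, where the $a_{ij}$ are the matrix entries. We write $a\in S\otimes V$ for the generic matrix, and $v_i$ for the $i$-th row of a matrix $v$. Indices are read modulo $3$.

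For $\theta\in D(\A)$ write $\theta(a_{ij})=g_{ij}a_{ij}$. A matrix $(g_{ij})$ over $S$ arises in this way exactly when all rows and columns of $(g_{ij}a_{ij})$ sum to zero. Equivalently, there are $\epsilon_i,\epsilon'_j\in S$, necessarily unique, with
\begin{equation}\label{eps}
g_{i,j+1}-g_{i,j+2}=\epsilon_ia_{ij},\qquad g_{i+1,j}-g_{i+2,j}=\epsilon'_ja_{ij}\qquad\text{for all }i,j.
\end{equation}
Put $B=D(\A)/S\theta_E$, so that $B\simeq D_0$ for every choice of $H_0$. Each $\epsilon_i$ is a map $B\to S$ of degree $-2$.

\begin{lemma}\label{bracelet}
There is an isomorphism $B\simeq(S(-3)\otimes V)/Sa$ under which
$$
\epsilon_i(v)=[a_{i+1},v_{i+2}]+[a_{i+2},v_{i+1}].
$$
The image of $\epsilon_i$ is the homogeneous maximal ideal of $S$.
\end{lemma}

\begin{proof}
Given $\epsilon_i$ and $\epsilon'_j$, the system (\ref{eps}) is solvable if and only if the prescribed differences are compatible on each $2\times2$ submatrix, that is,
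\begin{equation}\label{square}
\epsilon_{i+1}a_{i+1,j}-\epsilon_{i+2}a_{i+2,j}=\epsilon'_{j+1}a_{i,j+1}-\epsilon'_{j+2}a_{i,j+2}\qquad\text{for all }i,j.
\end{equation}
The solution is then unique modulo $S\theta_E$.

Define $\nu_i\in\bigwedge^2V^*$ by $\nu_i(v,w)=[v_i,w_i]$, and define $\nu'_j$ in the same way using columns. Put $\nu=\sum_i\epsilon_i\nu_i-\sum_j\epsilon'_j\nu'_j$. Equation (\ref{square}) says that $\nu(a,w)=0$, where $w$ has the block $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ in rows $i+1,i+2$ and columns $j+1,j+2$, and zeros elsewhere. These $w$ span $V$. So the equations (\ref{square}) together say that $\iota_a\nu=0$.

We have $\nu_i\wedge\nu_i=0$, and $\nu_i\wedge\nu_k$ is the same volume form $\vol$ for all $i\ne k$. The analogous statements hold for columns. Also $\nu_i\wedge\nu'_j=0$, since a row and a column share an entry. As $2\ne0$, the Gram matrix of these six forms is invertible, so they are a basis of $\bigwedge^2V^*$. Hence
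$$
B\simeq\{\nu\in S(-2)\otimes\textstyle\bigwedge^2V^*\mid\iota_a\nu=0\}.
$$
By exactness of the Koszul complex, the map $v\mapsto\nu=-2\vol(a,v,\cdot,\cdot)$ identifies $(S(-3)\otimes V)/Sa$ with this module.

Put $\tau_i=\nu_i-\nu_{i+1}-\nu_{i+2}$, so that $\tau_i(a,v)=[a_{i+1},v_{i+2}]+[a_{i+2},v_{i+1}]$. The products above give $\nu\wedge\tau_i=-2\epsilon_i\vol$. On the other hand, $\vol(a,v,\cdot,\cdot)\wedge\tau_i=\tau_i(a,v)\vol$. Thus $\epsilon_i(v)=\tau_i(a,v)$. Finally $\tau_i\wedge\tau_i=-2\vol\ne0$, so $\tau_i$ is nondegenerate. This gives the last assertion.
\end{proof}

Eliminating the second row, we obtain
\begin{equation}\label{e12}
\epsilon_2(v)=[a_3,v_1]+[a_1,v_3],\qquad\epsilon_1(v)=-\epsilon_2(v)-2[a_3,v_3].
\end{equation}
Put $N=\ker(\epsilon_2:B\to S)$, a reflexive module of rank two. Put also
$$
\mathfrak p=(a_{31},a_{32}),\qquad\mathfrak a=\mathfrak p^2+([a_3,a_1]).
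$$

\begin{lemma}\label{resolve}
The complex $\KK(B,\epsilon_i)$ resolves $\K$. The complex $\KK(N,\epsilon_1)$ resolves $S/\mathfrak a$, and $S/\mathfrak a$ has a free resolution
\begin{equation}\label{res}
0\to S(-4)\to S(-3)^4\to S(-2)^4\to S.
\end{equation}
\end{lemma}

\begin{proof}
The homology of $\KK(B,\epsilon_i)$ is killed by the maximal ideal. Its terms are reflexive and $\Lambda^3B$ is free, so the acyclicity lemma gives the first claim.

For a given $v_3$, the equation $\epsilon_2(v)=0$ can be solved for $v_1$ if and only if $[a_1,v_3]\in\mathfrak p$, that is, $v_3\in Sa_1+\mathfrak p\otimes U$. So $\epsilon_1(N)=\mathfrak a$ by (\ref{e12}). Since $\mathfrak a$ has height two, the map of reflexive modules $\Lambda^2N\to\ker(\epsilon_1|_N)$ is bijective in codimension one, and hence bijective. This proves the second claim.

Finally $(\mathfrak p^2:[a_3,a_1])=\mathfrak p$, which gives an exact sequence
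$$
0\to(S/\mathfrak p)(-2)\to S/\mathfrak p^2\to S/\mathfrak a\to0.
$$
The mapping cone of the standard resolutions of the first two terms is (\ref{res}).
\end{proof}

Lemma \ref{bracelet} gives $\Poin(N,x)=(5x^4-4x^5+x^6)/(1-x)^4$. Also $\Lambda^3B\simeq S(-8)$ and $\Lambda^2N\simeq S(-6)$. Expanding in $t$,
\begin{align*}
(1-x)^2\Psi(\Lambda^*N)&=\frac{1+(5x^4-4x^5+x^6)s+x^6s^2}{(1-x)^2}\\
&=(1+2x+3x^2+4x^3)+x^4(5+x)t+x^6t^2.
\end{align*}
By (\ref{wedge}), the cycles of $\KK(B,\epsilon_2)$ are $\Lambda^*N$. So Lemma \ref{resolve} gives $\Psi(\Lambda^*B)=(1+sx^2)\Psi(\Lambda^*N)-sx^2$. Putting $\varphi=t^2+6t+10$, we obtain
\begin{equation}\label{limits}
(1-x)^2\Psi(\Lambda^*N)|_{x=1}=\varphi,\qquad(1-x)\Psi(\Lambda^*B)|_{x=1}=(t+2)\varphi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter} {\rm(1)}]
By (\ref{reduced}) and (\ref{limits}),
$$
-\chi_0(\A,-t)=(t+2)\varphi=t^3+8t^2+22t+20.
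$$
By Lemma \ref{bracelet}, $D_0/zD_0\simeq S'(-3)\oplus M$, where $M$ is the cokernel of the map $S'(-4)\to S'(-3)^3$ given by three independent linear forms. The module $M$ is free away from the origin and has depth two, so it is reflexive. Also $\Lambda^2M\simeq S'(-5)$.

Thus $D_0/zD_0\to D(\A'',m)$ is an injection of reflexive modules of rank three, and $\Lambda^3$ of each is $S'(-8)$. It is therefore bijective in codimension one, and hence bijective. So $\pd D(\A'',m)=1$, and
$$
\Psi(D^*(\A'',m))=\frac{1+sx^3}{1-x}\cdot\frac{1+(3x^3-x^4)s+x^5s^2}{(1-x)^2}.
$$
The second factor equals $(1+2x+3x^2+x^3)+x^3(3+2x)t+x^5t^2$. Hence
$$
-\chi(\A'',m,-t)=(t+3)(t^2+5t+7)=t^3+8t^2+22t+21.
$$
Finally, $(\A'',m)$ is tame because it has rank three.
\end{proof}

Now assume also that $\operatorname{char}\K\ne3$. Let $V_1$ be the six-dimensional space of $5\times3$ matrices with rows $a_1,\ldots,a_5\in U$ such that
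$$
a_1+a_2+a_3=0,\qquad a_4+a_2+a_5=0.
$$
Let $\B_1$ consist of the fifteen hyperplanes $a_{ij}=0$. It is the union of two bracelets with a common second row. Put $u=a_{11}$ and $y=a_{12}$. Let $m_1$ be $2$ on the hyperplanes $u=0$ and $y=0$, and $1$ on the others.

For $n\ge1$ put
$$
V_n=\{(p_1,\ldots,p_n)\in V_1^n\mid u(p_1)=\cdots=u(p_n)\},
$$
a space of dimension $5n+1$. Let $(\B_n,m_n)$ consist of the hyperplane $u=0$ with multiplicity $2$, together with the other fourteen hyperplanes of each factor with their multiplicities $m_1$. This is a Ziegler restriction: add a variable $z$ and the hyperplane $z=0$, and replace each double hyperplane $\alpha=0$ by the two hyperplanes $\alpha=0$ and $\alpha=z$.

We shall compute $\chi(\B_n,m_n,t)$ from the complex
$$
\CC=\KK(D(\B_1,m_1),du/u^2),
$$
regarded as a complex of $\K[u]$-modules. For $j\ge0$, let $C_j$ be the complex $\K[u]e\to\K[u]$, $e\mapsto u^j$, where $e$ has homological degree $1$ and degree $j+2$. By (\ref{factor}), $\Psi(C_j)|_{x=1}=t+j+2$.

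\begin{prop}\label{blocks}
There is an isomorphism $\CC\simeq\bigoplus_{j=0}^2C_j\otimes_\K W_j$ of complexes of graded $\K[u]$-modules, where the $W_j$ are bigraded vector spaces. Each $w_j=\Psi(W_j)$ is a rational function of $x$ over $\Q(t)$ with no pole at $x=1$, and
$$
(w_0,w_1,w_2)|_{x=1}=(\psi+1,\,-2,\,1).
$$
\end{prop}

\begin{proof}
We keep the notation $S$, $B$, $N$ for the bracelet on the rows $a_1,a_2,a_3$. We write $\Kos$ for a Koszul complex on linear forms, with generators of degree $3$. Then all differentials below have degree $-2$.

\emph{Step 1: the simple arrangement.} Let $E$ be the quotient of $D(\B_1)$ by the multiples of $\theta_E$. Take solutions of (\ref{eps}) for the two bracelets, each given modulo $\theta_E$. They can be made to agree on the common row if and only if they have the same $\epsilon_2$. So $E$ is the fibre product of two copies of $(B,\epsilon_2)$ over $R=\K[a_{21},a_{22}]$. By Lemma \ref{glue},
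$$
\Lambda^*E\simeq\KK(B,\epsilon_2)\,\square\,\KK(B,\epsilon_2),
$$
and $\iota_{\epsilon_1}$ acts through the first factor.

By Lemmas \ref{glue} and \ref{resolve}, the second factor is a graded $R$-free resolution of $\K$. It is therefore the direct sum of the minimal resolution and a split exact complex:
$$
\KK(B,\epsilon_2)\simeq\Kos_R(a_{21},a_{22})\oplus\big((R(-2)\xrightarrow{1}R)\otimes_\K W\big)
$$
for some bigraded vector space $W$. The cycles on the left are $\Lambda^*N$. The cycles of the Koszul complex are $R$ and $R(-4)$, in homological degrees $0$ and $1$. Hence
\begin{equation}\label{W}
\Psi(W)=(1-x)^2\Psi(\Lambda^*N)-1-sx^4,\qquad\Psi(W)|_{x=1}=\varphi.
\end{equation}

For any complex $M$, projection onto the component $M\otimes1$ identifies $M\,\square\,(R(-2)\xrightarrow{1}R)$ with $M$. Applying Lemma \ref{glue} again to the Koszul summand, we get an isomorphism of complexes of $S$-modules
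$$
\KK(E,\epsilon_1)\simeq\KK(E',\epsilon_1)\oplus\big(\KK(B,\epsilon_1)\otimes_\K W\big),
$$
where $E'=\{(v,f)\in B\oplus(S(-3)\otimes U)\mid\epsilon_2(v)=[a_2,f]\}$.

For $f\in U$, let $v_f$ be the matrix with rows $-f,2f,-f$. By (\ref{e12}),
$$
\epsilon_2(v_f)=[a_2,f],\qquad\epsilon_1(v_f)=[a_1+3a_3,f].
$$
So $E'\simeq N\oplus(S(-3)\otimes U)$. With $l_j=a_{1j}+3a_{3j}$, this gives
$$
\KK(E',\epsilon_1)\simeq\KK(N,\epsilon_1)\otimes_S\Kos(l_1,l_2).
$$

\emph{Step 2: the multiplicities.} For $\theta\in D(\B_1)$, (\ref{eps}) gives $g_{11}-g_{12}=-\epsilon_1(u+y)$. Put
$$
h=g_{11}+\epsilon_1u=g_{12}-\epsilon_1y.
$$
Then $\theta$ is determined by its class in $E$ and by $h$, and these can be chosen freely. It lies in $D(\B_1,m_1)$ if and only if $u\mid g_{11}$ and $y\mid g_{12}$, that is, $h=guy$ for a polynomial $g$. In that case $\theta(u)/u^2=gy-\epsilon_1$.

So $D(\B_1,m_1)$ is the direct sum of $E$ and a free module generated by $uy\theta_E$, and $\CC\simeq\KK(E,\epsilon_1)\otimes_S\Kos(y)$. By Step 1,
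\begin{equation}\label{split}
\begin{split}
\CC\simeq{}&\big(\KK(N,\epsilon_1)\otimes_S\Kos(l_1,l_2,y)\big)\\
&\oplus\big(\KK(B,\epsilon_1)\otimes_S\Kos(y)\otimes_\K W\big).
\end{split}
\end{equation}

\emph{Step 3: homology.} By Lemma \ref{resolve}, the homology of the second summand of (\ref{split}) is killed by $u$, and its series is $(1+sx^3)\Psi(W)$.

Since $3\ne0$, the forms $l_1,l_2,y,u$ are independent, and $S/(l_1,l_2,y)=\K[u]$. By Lemma \ref{resolve}, the homology of the first summand is $\Tor^S(S/\mathfrak a,\K[u])$. We compute it from (\ref{res}). In $\K[u]$ we have $a_{31}=-u/3$, so the complex (\ref{res}) tensored with $\K[u]$ becomes exact after inverting $u$. Its three maps, starting from the right, therefore have ranks $1,3,1$. They are constant matrices multiplied by $u^2,u,u$ respectively. Hence
$$
\Tor_0=\K[u]/(u^2),\qquad\Tor_1=(\K[u]/(u))^3,\qquad\Tor_2=\K[u]/(u),
$$
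and there is no other homology. In the grading of $\CC$, the generators have degrees $0$, $4$ and $7$.

\emph{Step 4: decomposition.} The terms of $\CC$ are graded free $\K[u]$-modules, and so are their graded submodules. Hence $\CC$ is a direct sum of two-term free resolutions of its homology modules. Each of these is the sum of a minimal resolution and a split exact complex. By Step 3 we get $\CC\simeq\bigoplus_{j=0}^2C_j\otimes W_j$, with
$$
w_2=1,\qquad w_1=(1+sx^3)\Psi(W)+3sx^4+s^2x^7.
$$
At $x=1$ we have $s=-1$, so $w_1|_{x=1}=-2$ by (\ref{W}).

It remains to find $w_0$. By (\ref{split}),
$$
\Psi(\CC)=(1+sx^3)^3\Psi(\Lambda^*N)+(1+sx^3)\Psi(\Lambda^*B)\Psi(W).
$$
By (\ref{factor}), (\ref{limits}) and (\ref{W}), its value at $x=1$ is $(t+3)(t+2)\varphi^2=(t+2)\psi$. Since $\Psi(\CC)=\sum_jw_j\Psi(C_j)$, the series $w_0$ is rational with no pole at $x=1$, and
$$
(t+2)\,w_0|_{x=1}=(t+2)\psi+2(t+3)-(t+4)=(t+2)(\psi+1).\qedhere
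$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} {\rm(2)}]
A vector field on $V_n$ is the same as a pair of fields in the directions of $V_{n-1}$ and $V_1$ that take the same value on $u$. So $D(\B_n,m_n)$ is the fibre product over $\K[u]$ of $D(\B_{n-1},m_{n-1})$ and $D(\B_1,m_1)$, with respect to $du/u^2$. By Lemma \ref{glue} and induction,
$$
\KK(D(\B_n,m_n),du/u^2)\simeq\CC\,\square\cdots\square\,\CC\qquad(n\text{ factors}).
$$
For $i\le j$, the complex $C_i\,\square\,C_j$ has the basis $1\otimes1$, $u^{j-i}e\otimes1+1\otimes e$, and its differential is multiplication by $u^j$. The case $i\ge j$ is symmetric. Thus
$$
C_i\,\square\,C_j\simeq C_{\max(i,j)}.
$$
Put $f_j=w_0+\cdots+w_j$ and $f_{-1}=0$. Proposition \ref{blocks} now gives
$$
\Psi(D^*(\B_n,m_n))=\sum_{j=0}^2(f_j^n-f_{j-1}^n)\Psi(C_j).
$$
At $x=1$ we have $(f_0,f_1,f_2)=(\psi+1,\psi-1,\psi)$. So the value of this sum is
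$$
(t+2)(\psi+1)^n+(t+3)\big((\psi-1)^n-(\psi+1)^n\big)+(t+4)\big(\psi^n-(\psi-1)^n\big),
$$
which is the asserted formula.

We have $\psi(0)=300$. For $n\ge400$,
$$
\frac{301^n+299^n}{300^n}\ge2+2\binom{400}{2}300^{-2}+2\binom{400}{4}300^{-4}>4,
$$
so $\sigma_{5n+1}<0$. At $t=1$ the formula gives $5\cdot1156^n-1157^n-1155^n$, which is negative for large $n$.
\end{proof}

Theorem \ref{counter} does not cover characteristic $2$, and its second part does not cover characteristic $3$. The dimension in (1) is the smallest possible, by \cite{Y2}. We make no such claim for (2). Since multiarrangements of rank at most three are tame, \cite[Proposition 4.2]{A1} and Theorem \ref{STthm}~(3) show that $\sigma_i\ge0$ for $i\le3$. This leaves the following question.

\begin{problem}
What is the smallest $i$ such that $\sigma_i<0$ for some real multiarrangement? By the above, $4\le i\le2001$.
\end{problem}

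\end{document}
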